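\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cO}{\mathcal O}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\res}[2]{\bigl[#1\,\big/\,#2\bigr]}
\DeclareMathOperator{\core}{core}
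\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}

\title[The core in every characteristic]{Residues, hulls, and a formula for the core in every characteristic\\[1ex] {\normalfont\small with applications to residual intersections and modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the core-hull duality of Epstein, R.G., and Vassilev, we obtain a closed formula for the core of an equimultiple ideal in a Cohen-Macaulay local ring with infinite residue field. It holds in every characteristic, including mixed characteristic. The known colon formula fails in small residue characteristic, and a replacement had been missing for analytic spread at least two. We realize the hull as the span of the values of a rational function and compute it from the Taylor series at one point. The method also gives formulas for ideals with Artin-Nagata properties and for submodules of finite colength in a free module. In residue characteristic zero it proves new cases of a formula conjectured by Corso, Polini, and Ulrich.
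\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The core of an ideal $I$ is the intersection of its reductions. It goes back to Rees and Sally \cite{RS}, and much of the work on it has aimed at replacing this infinite intersection by a formula in a single minimal reduction $J$. Huneke and Swanson \cite{HS95} found such a formula for integrally closed ideals in two-dimensional regular local rings. Write $g$ for the height of $I$, $\ell$ for its analytic spread, and $r$ for its reduction number with respect to $J$. Corso, Polini, and Ulrich \cite{CPU02} conjectured that
\begin{equation}\label{eq:classical}
\core(I)=J^{r+1}:I^r
\end{equation}
whenever the ring is Cohen-Macaulay with infinite residue field and $I$ is $G_\ell$ and weakly $(\ell-1)$-residually $S_2$. Following work of Hyry and Smith \cite{HySm}, this was proved for equimultiple ideals in residue characteristic zero by Huneke and Trung \cite{HT} and by Polini and Ulrich \cite{PU}. The latter paper also treats large residue characteristic, and $G_\ell$ ideals in Gorenstein rings with $\depth R/I^j\ge \dim R/I-j+1$ for $1\le j\le \ell-g$.

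In small residue characteristic \eqref{eq:classical} is false \cite{PU}. Under the hypotheses of \cite{PU}, what survives for $n\gg0$ is
\[
J^{n+1}:I^n\ \subseteq\ \core(I)\ \subseteq\ J^{n+1}:\sum_{y\in I}(J,y)^n ,
\]
with equality on the right if $\ell=1$. Fouli, Polini, and Ulrich \cite{FPU} recovered equality on the left under a condition on the special fiber ring. They also showed that for $\ell=2$ both inclusions can be strict at once. This left open the problem of finding a formula for the core in arbitrary characteristic. There are algorithms \cite{CPU01,Fou}, but to our knowledge no formula has been available for $\ell\ge2$, even for $\m$-primary ideals in a regular local ring.

We solve this problem. Let $p\ge0$ be the residue characteristic. Call $n\in\N$ \emph{admissible} if $p=0$ or $n+1$ is a power of $p$, and let $I\pw n$ be the ideal generated by the $n$th powers of all elements of $I$.

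\begin{thma}[See Theorem \ref{thm:equi}]
Let $R$ be a Cohen-Macaulay local ring with infinite residue field, $I$ an equimultiple ideal of height $\ell\ge1$, and $J=(a_1,\dots,a_\ell)$ a minimal reduction of $I$. For every admissible $n\ge\ell(\mu(I^{r+1})-1)$,
\[
\core(I)=(a_1^{n+1},\dots,a_\ell^{n+1}):(I\pw n)^\ell .
\]
In particular, if $R$ has characteristic $p>0$, then for $q=p^e\gg0$,
\[
\core(I)=J^{[q]}:\bigl(I\,I^{[p]}\cdots I^{[q/p]}\bigr)^{\ell(p-1)}.
\]
\end{thma}

The idea comes from Epstein, R.G., and Vassilev \cite{ERV}, who showed that Matlis duality turns a core, which is an intersection of reductions, into a \emph{hull}, which is a sum of expansions. We exploit the fact that a sum can be linearized. Each minimal reduction has a residue symbol in a top local cohomology module, and the hull is spanned by these symbols. They depend rationally on the reduction, so their span is that of the Taylor coefficients at any one point. The characteristic enters only through the multinomial coefficients in this expansion.

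\begin{thmb}[See Theorem \ref{thm:hull}]
Let $I$ be an ideal of analytic spread $\ell\ge1$ in any Noetherian local ring with infinite residue field, and let $(a_1,\dots,a_\ell)$ be a minimal reduction. In $H^\ell_{(It)}(R[It])$, the residue symbols of all minimal reductions of $I$ span the same $R$-module as the symbols
\[
\res{y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}}{a_1^{\alpha_1+1},\dots,a_\ell^{\alpha_\ell+1}},\qquad y_i\in I,\quad \alpha\in\N^\ell ,
\]
where elements of $I$ are placed in degree one.
\end{thmb}

To return from the hull to the core, we need each reduction to be the annihilator of its symbol. We deduce this from a vanishing theorem on an open subset of the blowup, which takes us beyond equimultiple ideals.

\begin{thmc}[See Theorem \ref{thm:residual}]
Let $R$ be a Cohen-Macaulay local ring with infinite residue field and $I$ a $G_\ell$ ideal of height $g\ge1$. Assume that $R/K$ is $S_{\ell-i}$ for each geometric $i$-residual intersection $K$ of $I$ with $g\le i\le\ell-2$. Let $J=(a_1,\dots,a_\ell)$ be any minimal reduction of $I$.
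\begin{enumerate}
\item For admissible $n\gg0$, $\core(I)=(a_1^{n+1},\dots,a_\ell^{n+1})I^{(\ell-1)n}:(I\pw n)^\ell$.
\item If $p=0$ or $p>r$, then $\core(I)=J^{n+1}:I^n$ for all $n\ge r$.
\end{enumerate}
\end{thmc}

The hypotheses of \cite{PU} imply those of Theorem C, by \cite[Theorem 2.9]{Ul}. Part (2) needs neither a Gorenstein ring nor depth conditions on powers of $I$, although under those extra assumptions \cite{PU} has the sharper bound $r-\ell+g$ in place of $r$. In residue characteristic zero, part (2) proves \eqref{eq:classical} under the original hypotheses of the conjecture when $g\ge1$ and $\ell\le g+2$. For $\ell\ge g+3$ we assume more than the conjecture does. We do not address the two other expressions for the core proposed in \cite{CPU02}.

Cores of modules have been computed for integrally closed modules over two-dimensional regular local rings \cite{Mo}, and for certain modules of small projective dimension and reduction number \cite{CPU03,CFH}. Our method applies to all modules of finite colength in a free module.

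\begin{thmd}[See Theorem \ref{thm:modules}]
Let $R$ be a Cohen-Macaulay local ring of dimension at least two with infinite residue field. Both formulas of Theorem C hold for every proper submodule $M$ of finite colength in a free module of finite rank, with products taken in the Rees algebra of $M$ and colons taken in $M$.
\end{thmd}

Several tools are borrowed. Generic reductions were used to study cores in \cite{RS,CPU01}. The link between cores and the top cohomology of the blowup is due to Hyry and Smith \cite{HySm}, and appears in \cite{PU} through canonical modules of blowup algebras. Expanding a perturbed residue in a geometric series is a classical device in residue theory.

Section \ref{sec:background} fixes notation. We compute the hull in Section \ref{sec:hull} and prove Theorem A in Section \ref{sec:equi}. Section \ref{sec:detect} gives a criterion for residues to detect reductions, and Section \ref{sec:many} verifies it for the ideals and modules of Theorems C and D. In Section \ref{sec:examples} we follow one core through all characteristics.

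Throughout, $(R,\m,k)$ is a commutative Noetherian local ring, $k$ is infinite, and $p\ge0$ is the characteristic of $k$.

\section{Background}\label{sec:background}

We set up reductions so as to cover ideals and modules together, and then recall residue symbols and define the hull.

Let $A=\bigoplus_{n\ge0}A_n$ be a Noetherian graded ring with $A_0=R$, generated by $M:=A_1$. Products of submodules are taken in $A$, so $M^n=A_n$. We assume that $\ell:=\dim A/\m A$ is positive. The main example is $A=R[It]$, where we identify $M$ with $I$.

\begin{defn}
A submodule $U\subseteq M$ is a \emph{reduction} if $M^{n+1}=UM^n$ for some $n\ge0$. The least such $n$ is the \emph{reduction number} with respect to $U$. The intersection of all reductions is $\core(M)$.
\end{defn}

Since $k$ is infinite, every reduction contains a minimal one, and the minimal reductions are exactly the reductions generated by $\ell$ elements \cite[Chapters 8 and 16]{HS}. A sequence $a_1,\dots,a_\ell\in M$ generates one if and only if $A_+\subseteq\sqrt{(a_1,\dots,a_\ell)A}$.

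\begin{lemma}\label{lem:interp}
Let $N$ be an $R$-module and $Z$ a finite list of variables. Let $\Phi\in N[Z]$, and let $\Delta\in R[Z]$ have nonzero image in $k[Z]$. Then the coefficients of $\Phi$ span the same submodule as the values $\Phi(z)$, where $z$ runs over the points with coordinates in $R$ at which $\Delta(z)$ is a unit.
\end{lemma}

\begin{proof}
As $k$ is infinite, the monomials of degree at most $\deg\Phi$ are linearly independent functions on the set of $k$-points where $\Delta$ is nonzero. So this set contains points at which the values of those monomials form an invertible square matrix. Lift the points to $R$. The matrix remains invertible, and its inverse expresses the coefficients of $\Phi$ through its values.
\end{proof}

Let $M\pw n\subseteq M^n$ be the $R$-module spanned by the $y^n$ with $y\in M$. For ideals in characteristic $p$ this is the Frobenius power studied in \cite{HTW}.

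\begin{lemma}\label{lem:powers}
Let $f_1,\dots,f_\nu$ generate $M$.
\begin{enumerate}
\item $M\pw n$ is generated by the elements $\frac{n!}{\beta_1!\cdots\beta_\nu!}f_1^{\beta_1}\cdots f_\nu^{\beta_\nu}$ with $|\beta|=n$. In particular, $M\pw n=M^n$ if $n!$ is a unit.
\item If $n$ is admissible, $a\in M$, and $0\le i\le n$, then $a^{n-i}M\pw i\subseteq M\pw n$.
\item If $R$ has characteristic $p>0$, then $I\pw{p^e-1}=\bigl(I\,I^{[p]}\cdots I^{[p^{e-1}]}\bigr)^{p-1}$ for every ideal $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:interp} to $(\sum Z_jf_j)^n$. For (2), apply it to $(y+Za)^n$; each $\binom ni$ is a unit, since $\binom{p^e-1}{i}\equiv(-1)^i \pmod p$. For (3), write
\[
\Bigl(\sum_j Z_jf_j\Bigr)^{p^e-1}=\prod_{i<e}\Bigl(\sum_j Z_j^{p^i}f_j^{p^i}\Bigr)^{p-1}.
\]
The multinomial coefficients in each factor are units. By uniqueness of base $p$ expansions, different choices of one term from each factor give different monomials in $Z$.
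\end{proof}

Let $S$ be a Noetherian ring and $\ib$ an ideal. Suppose $\bb=b_1,\dots,b_\ell$ generates an ideal with the same radical as $\ib$. For $w\in S$, the \emph{residue symbol} $\res w\bb\in H^\ell_\ib(S)$ is the class of $w/(b_1\cdots b_\ell)$ in the \v Cech complex on $\bb$. We write $\bb^{\alpha+1}$ for the sequence $b_1^{\alpha_1+1},\dots,b_\ell^{\alpha_\ell+1}$ when $\alpha\in\N^\ell$, and $\bb^n$ for $b_1^n,\dots,b_\ell^n$. We use the following standard facts (see \cite{Ku}).
\begin{enumerate}[(R1)]
\item If $\bb'$ is another such sequence and $b_i'=\sum_jc_{ij}b_j$, then $\res w\bb=\res{w\det(c_{ij})}{\bb'}$.
\item The symbols identify $H^\ell_\ib(S)$ with $\varinjlim_n S/(\bb^n)$, the maps being multiplication by $b_1\cdots b_\ell$. If $\bb$ is a regular sequence, then $\res w\bb=0$ if and only if $w\in(\bb)$.
\item For a map $S\to S'$ of Noetherian rings, $H^\ell_{\ib S'}(S')=H^\ell_\ib(S)\otimes_SS'$, compatibly with symbols.
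\end{enumerate}

\begin{defn}
Put $H:=H^\ell_{A_+}(A)$. The \emph{hull} of $M$ is
\[
\hull(M):=\sum_{\ba}R\cdot\res1\ba\ \subseteq\ H_{-\ell},
\]
where $\ba=a_1,\dots,a_\ell$ runs over all sequences in $M$ that generate a minimal reduction.
\end{defn}

\begin{rem}
Suppose $R$ is complete and Gorenstein and $I$ is $\m$-primary. Setting $t=1$ maps $H$ to $H^\ell_\m(R)=E$, the injective hull of $k$, and sends $R\res1\ba$ onto $(0:_E\ba)=(R/(\ba))^\vee$. These modules are the maximal expansions of $(0:_EI)$ in $E$ for the interior operation dual to liftable integral closure. So the image of $\hull(I)$ is the hull of $(0:_EI)$ in the sense of \cite[Theorem A]{ERV}. Using $H$ in place of $E$ keeps this description available when $R$ is not Gorenstein or $R/I$ is not Artinian.
\end{rem}

\section{The hull is spanned by Taylor coefficients}\label{sec:hull}

This section computes $\hull(M)$ from one minimal reduction, with no further hypothesis on $R$ or $A$.

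Fix a minimal reduction $U=(\ba)$ with reduction number $r$, and generators $f_1,\dots,f_\nu$ of $M$. Let $Z=(Z_{ij})$ be an $\ell\times\nu$ matrix of variables, and set
\[
b_i:=\sum_jZ_{ij}f_j,\qquad a_i(Z):=a_i+b_i .
\]
Every sequence of $\ell$ elements of $M$ has the form $\ba(z)$ for a matrix $z$ over $R$. For $\alpha\in\N^\ell$ put
\[
T_\alpha:=\res{M\pw{\alpha_1}\cdots M\pw{\alpha_\ell}}{\ba^{\alpha+1}}\subseteq H_{-\ell},
\]
and consider the power series
\[
\Theta:=\sum_{\alpha\in\N^\ell}(-1)^{|\alpha|}\res{b_1^{\alpha_1}\cdots b_\ell^{\alpha_\ell}}{\ba^{\alpha+1}}\in H[[Z]].
\]
The summand indexed by $\alpha$ is the part of $\Theta$ that has degree $\alpha_i$ in the $i$th row of $Z$ for each $i$. By Lemma \ref{lem:interp}, its coefficients span $T_\alpha$.

\begin{lemma}\label{lem:rational}
Let $\Delta\in R[Z]$ with $\Delta(0)$ a unit, and suppose that
\begin{equation}\label{eq:denominator}
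\Delta\, a_i^{N+1}=\sum_{j=1}^\ell c_{ij}\,a_j(Z)\qquad(1\le i\le\ell)
\end{equation}
for some $N\ge0$ and $c_{ij}\in M^N[Z]$. Put $P:=\res{\det(c_{ij})}{\ba^{N+1}}\in H[Z]$.
\begin{enumerate}
\item If $\Delta(z)$ is a unit, then $\ba(z)$ generates a minimal reduction and $P(z)=\Delta(z)^\ell\res1{\ba(z)}$.
\item $P=\Delta^\ell\,\Theta$ in $H[[Z]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluating \eqref{eq:denominator} at $z$ shows that each $a_i$ lies in the radical of $\ba(z)A$, so $\ba(z)$ generates a minimal reduction. The formula is (R1).

(2) Fix $m\ge1$ and work in $A[Z]/(Z)^m$, whose $\ell$th local cohomology with support in $A_+$ is $H[Z]/(Z)^mH[Z]$ by (R3). In this ring $\Delta$ is a unit and $b_i^m=0$, so $\ba(Z)$ and $\ba$ generate ideals with the same radical. Applying (R1) to \eqref{eq:denominator} gives $P=\Delta^\ell\res1{\ba(Z)}$. Applying (R1) to the equations
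\[
a_i^m=a_i(Z)\sum_{j=0}^{m-1}(-b_i)^ja_i^{m-1-j}
\]
gives $\res1{\ba(Z)}=\Theta$. Hence (2) holds modulo $(Z)^m$ for every $m$.
\end{proof}

\begin{thm}\label{thm:hull}
Let $s:=\mu(M^{r+1})$. Then
\[
\hull(M)=\sum_{\alpha\in\N^\ell}T_\alpha=\sum_{|\alpha|\le\ell(s-1)}T_\alpha .
\]
\end{thm}

\begin{proof}
Put $T:=\sum_\alpha T_\alpha$, the span of the coefficients of $\Theta$. Suppose $\Delta$ and $P$ are as in Lemma \ref{lem:rational}. Since $\Delta$ is a unit in $R[[Z]]$, part (2) of that lemma shows that the coefficients of $P$ span $T$. It also shows that they lie in $\sum_{|\alpha|\le\deg P}T_\alpha$. By part (1) and Lemma \ref{lem:interp}, we conclude that
\begin{equation}\label{eq:span}
\sum_{\Delta(z)\text{ a unit}}R\res1{\ba(z)}=T=\sum_{|\alpha|\le\deg P}T_\alpha .
\end{equation}
We use this for two choices of $\Delta$.

First let $\ba(z)$ generate an arbitrary minimal reduction $U'$, and choose $N$ with $M^{N+1}=UM^N=U'M^N$. The finitely generated $R[Z]$-module
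\[
C:=M^{N+1}[Z]\Big/\sum_ja_j(Z)M^N[Z]
\]
satisfies $C=(Z)C=(Z-z)C$. By Nakayama's lemma, its annihilator is contained in neither of the maximal ideals $(\m,Z)$ and $(\m,Z-z)$. By prime avoidance, some $\Delta$ kills $C$ and has both $\Delta(0)$ and $\Delta(z)$ units. This $\Delta$ satisfies \eqref{eq:denominator} for suitable $c_{ij}$. So \eqref{eq:span} gives $\res1{\ba(z)}\in T\subseteq\hull(M)$. As $U'$ was arbitrary, $\hull(M)=T$.

For the bound, let $g_1,\dots,g_s$ generate $M^{r+1}$ and write $g_u=\sum_ja_jh_{uj}$ with $h_{uj}\in M^r$. Then
\[
\sum_ja_j(Z)h_{uj}=g_u+\sum_vL_{uv}g_v
\]
for some $s\times s$ matrix $L$ of linear forms in $R[Z]$. Take $\Delta:=\det(1+L)$, so that $\Delta(0)=1$. Multiplying by the adjugate of $1+L$ writes each $\Delta g_v$ as a combination of the $a_j(Z)$, with coefficients in $M^r[Z]$ of degree at most $s-1$ in $Z$. Each $a_i^{r+1}$ is an $R$-linear combination of the $g_v$. So \eqref{eq:denominator} holds with $N=r$ and $\deg c_{ij}\le s-1$. Then $\deg P\le\ell(s-1)$, and \eqref{eq:span} finishes the proof.
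\end{proof}

\begin{cor}\label{cor:hull}
\begin{enumerate}
\item If $n\ge\ell(s-1)$ is admissible, then $\hull(M)=\res{(M\pw n)^\ell}{\ba^{n+1}}$.
\item If $p=0$ or $p>r$, then for every $n\ge r$,
\[
\hull(M)=H_{-\ell}=\sum_{|\alpha|=n}\res{M^n}{\ba^{\alpha+1}} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose all $\alpha_i\le n$. Multiplying numerators and denominators by the $a_i^{n-\alpha_i}$, Lemma \ref{lem:powers}(2) gives $T_\alpha\subseteq T_{(n,\dots,n)}$. Now apply Theorem \ref{thm:hull}.

(2) Put $G_n:=\sum_{|\alpha|=n}\res{M^n}{\ba^{\alpha+1}}$. These modules increase with $n$, and their union is $H_{-\ell}$ by (R2). For $n\ge r$ we have $M^{n+1}=\sum_i a_iM^n$. A symbol $\res{a_iw}{\ba^{\alpha+1}}$ is zero if $\alpha_i=0$, and otherwise we may cancel $a_i$. Hence $G_{n+1}=G_n$, and so $G_n=H_{-\ell}$ for all $n\ge r$. Since $r!$ is a unit, Lemma \ref{lem:powers}(1) gives $G_r=\sum_{|\alpha|=r}T_\alpha\subseteq\hull(M)$.
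\end{proof}

\section{The core of an equimultiple ideal}\label{sec:equi}

We now take annihilators. In a Cohen-Macaulay ring, the hypothesis below says exactly that $I$ is equimultiple.

\begin{thm}\label{thm:equi}
Let $I$ be a proper ideal of $R$ whose grade equals its analytic spread $\ell\ge1$. Let $J=(a_1,\dots,a_\ell)$ be a minimal reduction with reduction number $r$. For every admissible $n\ge\ell(\mu(I^{r+1})-1)$,
\[
\core(I)=(a_1^{n+1},\dots,a_\ell^{n+1}):(I\pw n)^\ell .
\]
If $R$ has characteristic $p>0$ and $n+1=q$, this ideal is
\[
J^{[q]}:\bigl(I\,I^{[p]}\cdots I^{[q/p]}\bigr)^{\ell(p-1)} .
\]
\end{thm}

\begin{proof}
The map $R[It]\to R$ given by $t\mapsto1$ induces an $R$-linear map $H\to H^\ell_I(R)$ compatible with symbols. Let $W$ be the image of $\hull(I)$. Any $\ell$ elements $\ba'$ that generate a minimal reduction form a regular sequence. So by (R2), the annihilator of $\res1{\ba'}\in H^\ell_I(R)$ is $(\ba')$. The annihilator of a sum is the intersection of the annihilators, whence $\core(I)=(0:_RW)$.

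By Corollary \ref{cor:hull}(1), $W=\res{(I\pw n)^\ell}{\ba^{n+1}}$. By (R2) again, its annihilator is $(\ba^{n+1}):(I\pw n)^\ell$. The last assertion follows from Lemma \ref{lem:powers}(3).
\end{proof}

\begin{rem}
For a regular sequence, $J^{n+1}=\bigcap_{|\alpha|=n}(\ba^{\alpha+1})$. Using part (2) of Corollary \ref{cor:hull} in the same proof therefore recovers \eqref{eq:classical} when $p=0$ or $p>r$, which is the equimultiple case of \cite{HT,PU}.
\end{rem}

\section{When residues detect reductions}\label{sec:detect}

We return to a general algebra $A$. We isolate the property that lets us recover the core from the hull, and give a cohomological criterion for it.

\begin{defn}
We say that $M$ is \emph{detected by residues} if, for every minimal reduction $U=(\ba)$ and every $n\ge0$,
\[
U^{n+1}=\bigl\{w\in M^{n+1} : \res w{\ba^{\alpha+1}}=0\text{ in $H$ whenever }|\alpha|=n\bigr\}.
\]
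\end{defn}

The inclusion $\subseteq$ always holds, since each monomial of degree $n+1$ in $\ba$ lies in $(\ba^{\alpha+1})$.

\begin{lemma}\label{lem:stable}
Let $U=(\ba)$ be a minimal reduction. For all $n\gg0$ and all $w\in M^{\ell n+1}$, we have $\res w{\ba^{n+1}}=0$ if and only if $w\in(\ba^{n+1})M^{(\ell-1)n}$.
\end{lemma}

\begin{proof}
Put $Q_n:=M^{\ell n+1}/(\ba^{n+1})M^{(\ell-1)n}$. By (R2), $H_{1-\ell}=\varinjlim Q_n$, the maps being multiplication by $a_1\cdots a_\ell$.

Let $n\ge r$ and $D:=\ell(n+1)+1-r$. Then $Q_{n+1}$ is spanned by the image of $U^DM^r$. Since $D>(\ell-1)(n+1)$, a monomial of degree $D$ in $\ba$ is divisible either by $a_1\cdots a_\ell$ or by some $a_i^{n+2}$. Hence $Q_n\to Q_{n+1}$ is surjective. As $Q_r$ is Noetherian, these surjections are eventually bijective.
\end{proof}

\begin{thm}\label{thm:general}
Suppose $M$ is detected by residues, and let $U=(\ba)$ be a minimal reduction with reduction number $r$.
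\begin{enumerate}
\item For admissible $n\gg0$, $\core(M)=(\ba^{n+1})M^{(\ell-1)n}:_M(M\pw n)^\ell$.
\item If $p=0$ or $p>r$, then $\core(M)=U^{n+1}:_MM^n$ for all $n\ge r$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $n=0$ of the definition says that each minimal reduction is the annihilator in $M$ of its symbol. So $\core(M)=(0:_M\hull(M))$. Now (1) follows from Corollary \ref{cor:hull}(1) and Lemma \ref{lem:stable}. Part (2) follows from Corollary \ref{cor:hull}(2) and the definition, applied to the elements of $uM^n$ for $u\in M$.
\end{proof}

Let $Y:=\Proj A$. For $\ell\ge2$ we have $H_j=H^{\ell-1}(Y,\cO(j))$ for all $j$, so symbols can be restricted to open subsets of $Y$.

\begin{prop}\label{prop:criterion}
Assume $\ell\ge2$. Let $Y^\circ\subseteq Y$ be an open subset such that
\begin{equation}\label{eq:vanishing}
H^0(Y^\circ,\cO)=R\qquad\text{and}\qquad H^j(Y^\circ,\cO(-j))=0\quad\text{for }1\le j\le\ell-2 .
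\end{equation}
Let $U=(\ba)$ be a minimal reduction and $w\in H^0(Y^\circ,\cO(n+1))$, with $n\ge0$. If $w\cdot\res1{\ba^{\alpha+1}}=0$ in $H^{\ell-1}(Y^\circ,\cO(1-\ell))$ whenever $|\alpha|=n$, then $w$ lies in the image of $U^{n+1}$.

In particular, if the maps $M^j\to H^0(Y^\circ,\cO(j))$ are also injective for $j\ge1$, then $M$ is detected by residues.
\end{prop}

\begin{proof}
The ideal $(X_1,\dots,X_\ell)^{n+1}$ of $\Z[X_1,\dots,X_\ell]$ has a linear free resolution with $\ell$ terms \cite{BE}. On $\PP:=\PP^{\ell-1}_\Z$ this gives an exact sequence of vector bundles
\[
0\to\cO(-n-\ell)^{e_\ell}\to\cdots\to\cO(-n-2)^{e_2}\to\cO(-n-1)^{e_1}\to\cO\to0,
\]
whose last map is given by the monomials of degree $n+1$. The iterated connecting homomorphism sends $1$ to an element $\varepsilon\in H^{\ell-1}(\PP,\cO(-n-\ell))^{e_\ell}$. Each entry of $\varepsilon$ is an integer combination of the \v Cech classes $1/X^{\alpha+1}$ with $|\alpha|=n$, since these classes form a basis.

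The sequence $\ba$ defines a morphism $\rho:Y^\circ\to\PP$ with $\rho^*\cO(1)=\cO(1)$. The exact sequence above is locally split, so pulling back and twisting gives an exact sequence
\[
0\to\cO(1-\ell)^{e_\ell}\to\cdots\to\cO(-1)^{e_2}\to\cO^{e_1}\to\cO(n+1)\to0
\]
on $Y^\circ$. Let $\delta$ be its iterated connecting homomorphism on $H^0(Y^\circ,\cO(n+1))$. By naturality $\delta(w)=w\cdot\rho^*\varepsilon$, which is zero by hypothesis.

The map $\delta$ is a composite of $\ell-1$ connecting maps. The kernel of the first is the image of $H^0(Y^\circ,\cO)^{e_1}=R^{e_1}$, which is the image of $U^{n+1}$. For $1\le j\le\ell-2$, the kernel of the $(j+1)$st is a quotient of $H^j(Y^\circ,\cO(-j))^{e_{j+1}}=0$. So $w$ lies in the image of $U^{n+1}$.
\end{proof}

Condition \eqref{eq:vanishing} does not mention $U$. We may therefore check it using one convenient reduction and apply it to all of them.

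\section{Many ideals and modules are detected by residues}\label{sec:many}

In this section we verify \eqref{eq:vanishing} in two situations, and so prove Theorems C and D. The ring $R$ is Cohen-Macaulay throughout.

Let $I$ be a proper ideal of height $g\ge1$ and analytic spread $\ell$. Recall that $I$ is $G_\ell$ if $\mu(I_P)\le\hgt P$ for all primes $P\supseteq I$ of height less than $\ell$. A \emph{geometric $i$-residual intersection} of $I$ is an ideal $K=\ia:I$, where $\ia\subsetneq I$ is generated by $i$ elements, $\hgt K\ge i$, and $\hgt(I+K)\ge i+1$. We consider the following condition.
\begin{equation}\tag{RS}\label{eq:RS}
\parbox{0.8\textwidth}{For $g\le i\le\ell-2$ and every geometric $i$-residual intersection $K$ of $I$, the ring $R/K$ satisfies Serre's condition $S_{\ell-i}$.}
\end{equation}
This is vacuous if $\ell\le g+1$. If $\ell=g+2$, it says that $I$ is weakly $(\ell-2)$-residually $S_2$ in the sense of \cite{CEU}. It always holds when the rings $R/K$ are Cohen-Macaulay, which is the Artin-Nagata property $AN^-_{\ell-2}$ of \cite{Ul}.

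The next two lemmas are variants of standard facts from \cite{AN,Hu,Ul}; we prove them in the form we need. Given $a_1,\dots,a_\ell\in I$, write
\[
\ia_i:=(a_1,\dots,a_i),\qquad K_i:=\ia_i:I,\qquad R_i:=R/K_i .
\]

\begin{lemma}\label{lem:general}
If $I$ is $G_\ell$, then it has a minimal reduction $(a_1,\dots,a_\ell)$ with $\hgt K_i\ge i$ for $i\le\ell$ and $\hgt(I+K_i)\ge i+1$ for $i\le\ell-1$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $D_{i,j}$ be the closed set of primes $P\supseteq I$ with $\mu((I/\ia_i)_P)\ge j$. We choose the $a_i$ inductively so that:
\begin{enumerate}[(a)]
\item primes in $D_{i,j}$ have height at least $\min(i+j,\ell)$;
\item primes containing $\ia_i$ but not $I$ have height at least $i$;
\item $a_1,\dots,a_i$ is part of a system of parameters of the special fiber ring of $I$.
\end{enumerate}
For $i=0$ this is $G_\ell$, and the three conditions imply the lemma.

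Given $\ia_i$ with $i<\ell$, let $\Sigma$ be the finite set consisting of the minimal primes of the sets $D_{i,j}$ and the minimal primes of $\ia_i$ that do not contain $I$. Choose $a_{i+1}$ so that (c) continues to hold and so that $a_{i+1}$ is a minimal generator of $(I/\ia_i)_P$ for each $P\in\Sigma$. This amounts to avoiding finitely many proper submodules of $I$, which is possible because $k$ is infinite. Then (b) holds for $i+1$.

If (a) failed for $i+1$, there would be a prime $P\in D_{i+1,j}\subseteq D_{i,j}$ with $\hgt P=i+j<\ell$. Such a $P$ is minimal in $D_{i,j}$. The choice of $a_{i+1}$ then forces $P\in D_{i,j+1}$, contradicting (a) for $i$.
\end{proof}

\begin{lemma}\label{lem:dseq}
Suppose $I$ is $G_\ell$ and satisfies \eqref{eq:RS}. Let $J=(a_1,\dots,a_\ell)$ be as in Lemma \ref{lem:general}.
\begin{enumerate}
\item For $0\le i\le\ell-1$, we have $K_i\cap I=\ia_i$, and $a_{i+1}$ is a nonzerodivisor on $R_i$.
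\item For $0\le i\le\ell-2$, we have $\grade(K_\ell,R_i)\ge\ell-i$.
\item For $0\le i\le\ell-1$ and $n\ge1$, we have $K_i\cap J^n=\ia_iJ^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $i\le\ell-1$, along with the inequality
\begin{equation}\label{eq:depth}
\depth(R/\ia_i)_P\ge\min(\hgt P,\ell)-i\qquad\text{for all primes }P,
\end{equation}
which is clear for $i=0$. Assume \eqref{eq:depth} for $i$. Then each associated prime $P$ of $R/\ia_i$ has height at most $i$, so it does not contain $I+K_i$. Thus $(K_i)_P$ or $I_P$ equals $(\ia_i)_P$, and it follows that $K_i\cap I=\ia_i$.

The module $R_i$ embeds in a direct sum of copies of $R/\ia_i$. So its associated primes have height exactly $i$ and do not contain $I$. If one of them contained $a_{i+1}$, it would contain $K_{i+1}$, whose height is at least $i+1$. This proves (1), and shows that $\ia_i:a_{i+1}=K_i$.

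Now let $i\le\ell-2$. If $i<g$, then $K_i=\ia_i$ is a complete intersection. If $i\ge g$, then $R_i$ is $S_{\ell-i}$ by \eqref{eq:RS}. In both cases $\depth(R_i)_P\ge\min(\hgt P,\ell)-i$ for all $P$. This gives (2), because $\hgt K_\ell\ge\ell$. It also gives \eqref{eq:depth} for $i+1$, by the exact sequence
\[
0\to R_i\xrightarrow{a_{i+1}}R/\ia_i\to R/\ia_{i+1}\to0 .
\]

For (3), by (1) it suffices to show $\ia_i\cap J^n=\ia_iJ^{n-1}$ for $i\le\ell$. This is clear if $n=1$ or $i=\ell$. We use induction on $n$ and descending induction on $i$. An element of $\ia_i\cap J^n$ lies in $\ia_{i+1}J^{n-1}$, so it equals $x+a_{i+1}y$ with $x\in\ia_iJ^{n-1}$ and $y\in J^{n-1}$. Then $y\in K_i\cap J^{n-1}=\ia_iJ^{n-2}$, as required.
\end{proof}

\begin{prop}\label{prop:vanishing}
Suppose $\ell\ge2$, and that $I$ is $G_\ell$ and satisfies \eqref{eq:RS}. With $J$ as in Lemma \ref{lem:general}, let $X:=\Spec R\setminus V(K_\ell)$. Then the preimage $Y^\circ$ of $X$ in $\Proj R[It]$ satisfies \eqref{eq:vanishing}.
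\end{prop}

\begin{proof}
For $0\le i\le\ell-1$, let $Y_i$ be the blowup of $\Spec R_i$ along $JR_i$, and let $Y_i^\circ$ be the part lying over $X$. Since $K_0=0$ and $I=J$ on $X$, we have $Y_0^\circ=Y^\circ$, with the same twisting sheaves. By Lemma \ref{lem:dseq}(3), $J^nR_i=J^n/\ia_iJ^{n-1}$ for $n\ge1$. So for $i\le\ell-2$ and $n\ge1$ the sequence
\begin{equation}\label{eq:modules}
0\to J^{n-1}R_i\xrightarrow{a_{i+1}}J^nR_i\to J^nR_{i+1}\to0
\end{equation}
is exact. Sheafifying, we get for every $n\in\Z$ an exact sequence
\begin{equation}\label{eq:sheaves}
0\to\cO_{Y_i}(n-1)\to\cO_{Y_i}(n)\to\cO_{Y_{i+1}}(n)\to0 .
\end{equation}

\emph{Step 1. For $n\ge0$, we have $H^0(Y_i,\cO(n))=J^nR_i$ and $H^j(Y_i,\cO(n))=0$ for $j>0$.}
We use descending induction on $i$. The ideal $JR_{\ell-1}$ is generated by the nonzerodivisor $a_\ell$, so $Y_{\ell-1}=\Spec R_{\ell-1}$ and the claim holds for $i=\ell-1$. Assume it for $i+1$, and let $n\ge1$. Then \eqref{eq:sheaves} is exact on global sections, and
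\[
H^j(Y_i,\cO(n-1))\to H^j(Y_i,\cO(n))
\]
is injective for $j>0$. Serre vanishing now gives the claim for $j>0$. Comparing \eqref{eq:modules} with the global sections of \eqref{eq:sheaves}, the snake lemma shows that the kernel and cokernel of $J^nR_i\to H^0(Y_i,\cO(n))$ are independent of $n\ge0$. They vanish for $n\gg0$, so they always vanish.

\emph{Step 2. For $i\le\ell-2$, we have $H^0(Y_i^\circ,\cO)=R_i$ and $H^j(Y_i^\circ,\cO)=0$ for $1\le j\le\ell-i-2$.}
By Step 1 and the Leray spectral sequence, $H^j(Y_i^\circ,\cO)=H^j(X,\widetilde{R_i})$. Now apply Lemma \ref{lem:dseq}(2).

\emph{Step 3. We have $H^j(Y_i^\circ,\cO(-n))=0$ whenever $1\le j\le\ell-i-2$ and $0\le n\le j$.}
We use induction on $n$, the case $n=0$ being Step 2. For $n\ge1$, \eqref{eq:sheaves} and the induction hypothesis give an exact sequence
\[
H^{j-1}(Y_i^\circ,\cO(1-n))\to H^{j-1}(Y_{i+1}^\circ,\cO(1-n))\to H^j(Y_i^\circ,\cO(-n))\to0 .
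\]
If $j\ge2$, the middle term vanishes by induction. If $j=1$, then $n=1$ and $i+1\le\ell-2$, so by Step 2 the first map is the surjection $R_i\to R_{i+1}$.

Taking $i=0$ in Step 2, and $i=0$ and $n=j$ in Step 3, gives \eqref{eq:vanishing}.
\end{proof}

\begin{thm}\label{thm:residual}
Let $R$ be Cohen-Macaulay, and let $I$ be a proper ideal of positive height and analytic spread $\ell$ that is $G_\ell$ and satisfies \eqref{eq:RS}. Let $J=(\ba)$ be any minimal reduction of $I$, with reduction number $r$.
\begin{enumerate}
\item For admissible $n\gg0$, $\core(I)=(\ba^{n+1})I^{(\ell-1)n}:_R(I\pw n)^\ell$.
\item If $p=0$ or $p>r$, then $\core(I)=J^{n+1}:_RI^n$ for all $n\ge r$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\ell=1$, every minimal reduction is generated by a nonzerodivisor, and $I$ is detected by residues by (R2). If $\ell\ge2$, take $Y^\circ$ as in Proposition \ref{prop:vanishing}. Since $\cO(j)=I^j\cO\subseteq\cO$ for $j\ge0$ and $H^0(Y^\circ,\cO)=R$, the maps $I^j\to H^0(Y^\circ,\cO(j))$ are injective. So $I$ is detected by residues by Proposition \ref{prop:criterion}. Theorem \ref{thm:general} now gives both formulas with the colons taken in $I$.

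It remains to see that an element $u\in R$ of either colon ideal lies in $I$. Note that $J^{\ell n+1}=(\ba^{n+1})J^{(\ell-1)n}$. So in both cases
\[
ua_i^{\ell n}\in I^{\ell n+1}\ \text{ for all }i,\qquad u(a_1\cdots a_\ell)^n\in(\ba^{n+1})I^{(\ell-1)n}.
\]
If $\ell=1$, cancelling $a_1^n$ gives $u\in J$. If $\ell\ge2$, the first condition shows that $u$ is a global section of $I\cO_Y=\cO_Y(1)$. The second shows that
\[
u\cdot\res1\ba=\res{u(a_1\cdots a_\ell)^n}{\ba^{n+1}}=0 .
\]
Hence $u\in J$ by Proposition \ref{prop:criterion}.
\end{proof}

We turn to modules. For a submodule $M$ of a free module $F$, we take $A$ to be the Rees algebra of $M$, that is, the subalgebra of $\Sym(F)$ generated by $M$.

\begin{thm}\label{thm:modules}
Let $R$ be Cohen-Macaulay of dimension $d\ge2$, and let $M\subsetneq F=R^e$ have finite colength. Then $M$ is detected by residues. Hence both formulas of Theorem \ref{thm:general} hold for $M$, with $\ell=d+e-1$.
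\end{thm}

\begin{proof}
The equality $\ell=d+e-1$ is standard \cite[Chapter 16]{HS}. Let $X$ be the punctured spectrum of $R$ and $Y^\circ$ its preimage in $Y$. Since $M=F$ on $X$, we have $Y^\circ=\PP^{e-1}_X$. As $\depth R\ge2$, it follows that $H^0(Y^\circ,\cO(j))=\Sym^j(F)\supseteq M^j$ for $j\ge0$.

For $1\le j\le\ell-2$,
\[
H^j(Y^\circ,\cO(-j))=H^{j-e+1}(X,\cO_X)\otimes_\Z H^{e-1}(\PP^{e-1}_\Z,\cO(-j)).
\]
The second factor vanishes if $j<e$. If $j\ge e$, then $1\le j-e+1\le d-2$, and the first factor is $H^{j-e+2}_\m(R)=0$. So Proposition \ref{prop:criterion} applies.
\end{proof}

\section{A computation of hulls and cores}\label{sec:examples}

We finish with an example in which the Taylor series is a polynomial, so that the dependence on the characteristic can be read off. In characteristic two, this is the example used in \cite{FPU,Fou} to show that the core can lie strictly between the two bounds recalled in the introduction.

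\begin{example}
Let $S$ be a two-dimensional Cohen-Macaulay local ring with infinite residue field and system of parameters $x,y$. Put
\[
R:=S[z]/(z^3),\qquad I:=(x^2,y^2,xz,yz).
\]
A parameter ideal has no proper reduction. Reducing modulo $z$, we see that the minimal reductions of $I$ are the ideals $(x^2+w_1,y^2+w_2)$ with
\[
w_1=z(c_1x+c_2y),\qquad w_2=z(c_3x+c_4y),\qquad c_i\in R .
\]
Since $z^3=0$, the symbol of such a reduction in $H^2_I(R)$ is
\begin{align*}
&\res1{x^2,y^2}-\res{w_1}{x^4,y^2}-\res{w_2}{x^2,y^4}\\
&\qquad+\res{w_1^2}{x^6,y^2}+\res{w_1w_2}{x^4,y^4}+\res{w_2^2}{x^2,y^6}.
\end{align*}
By Lemma \ref{lem:interp}, the image of the hull is spanned by the coefficients of this polynomial in $c_1,\dots,c_4$. Up to sign, the nonzero ones are among
\begin{gather*}
\res1{x^2,y^2},\qquad \res z{x^i,y^{5-i}}\ \ (1\le i\le4),\qquad \res{z^2}{x^i,y^{6-i}}\ \ (2\le i\le4),\\
2\res{z^2}{x^5,y},\qquad 2\res{z^2}{x,y^5},
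\end{gather*}
and all of these occur. Taking annihilators in $R=S\oplus Sz\oplus Sz^2$ gives
\[
\core(I)=C\ \oplus\ (x,y)^4z\ \oplus\ (x^2,y^2)z^2,
\]
where
\[
C=(x^4,x^3y^2,x^2y^3,y^4)\cap\bigl((x^5,xy,y^5):_S2\bigr).
\]

If $2$ is a unit, then $C=(x,y)^5$. If $2=0$ in $S$, then $C=(x^4,x^3y^2,x^2y^3,y^4)$. Mixed characteristic interpolates between the two. Let $V$ be a discrete valuation ring with uniformizer $\pi$ and infinite residue field, in which $2$ has valuation $v$ with $0<v<\infty$. Take $S=V[[y]]$ and $x=\pi^N$ with $N>v$. Then
\[
C=(x,y)^5+\bigl(\pi^{5N-v},\ \pi^{N-v}y^4\bigr).
\]
Thus the core depends on the valuation of $2$, and not only on the residue characteristic.
\end{example}

\end{document}
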